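# A short proof of the one-bit covariance estimation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirksen, Maly and Rauhut bounded the masked operator-norm error of the arcsine-law estimator of a correlation matrix. Their proof estimates every term of an infinite series of Hadamard chaoses. We prove their theorem in under a page, using a first-order Taylor expansion, Hoeffding's inequality and one application of the matrix Bernstein inequality. The key is an elementary deterministic inequality for the norm of the mask. The proof gives explicit constants and removes the hypothesis on the sample size.

## 1. The theorem, earlier work, and what is new

We write $\|\cdot\|$ for the operator norm and $\odot$ for the entrywise product. Scalar functions such as $\sin$ and $\operatorname{sign}$ act entrywise, with $\operatorname{sign}(0)=1$. The notation $C^2$ means the ordinary matrix square.

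Let $X,X^1,\dots,X^n$ be i.i.d. $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^p$, where $\Sigma_{ii}=1$ for all $i$. We observe only $Y^k=\operatorname{sign}(X^k)$. The classical arcsine law [11, Lemma 3.6.6] states that
$$
\Gamma:=\mathbb E\,Y^k(Y^k)^T=\tfrac2\pi\arcsin\Sigma .
$$
This motivates the estimator
$$
\tilde\Sigma_n=\sin\Big(\frac{\pi}{2n}\sum_{k=1}^nY^k(Y^k)^T\Big).
$$
Fix a symmetric mask $M\in[0,1]^{p\times p}$ and put
$$
A=\cos(\arcsin\Sigma),\qquad K=\max\{\|M\odot A\|,\ \|M\odot\Sigma\|\}.
$$
For symmetric $C$, let $\sigma(C)$ be the positive semidefinite square root of
$$
\sigma(C)^2=C^2\odot\Gamma-(C\odot\Gamma)^2 .
$$
This matrix is positive semidefinite by (5) below.

**Theorem 1.** *Let $n,p\ge1$ and $t\ge0$, and set $\varepsilon=(\log(2p)+t)/n$. With probability at least $1-2e^{-t}$,*
$$
\|M\odot\tilde\Sigma_n-M\odot\Sigma\|\le\frac{\pi}{\sqrt2}\,\|\sigma(M\odot A)\|\sqrt\varepsilon+12K\varepsilon .
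$$

### The best previous result

Dirksen, Maly and Rauhut [3, Theorem 1] proved that there are absolute constants $c_1,c_2>0$ such that, if $n\ge c_1\log^2(p)(\log p+t)$, then with probability at least $1-2e^{-c_2t}$,
$$
\|M\odot\tilde\Sigma_n-M\odot\Sigma\|\lesssim\|\sigma(M\odot A)\|\sqrt{\frac{\log p+t}{n}}+K\,\frac{\log p+t}{n}. \tag{1}
$$
Here $\lesssim$ hides an absolute constant.

Theorem 1 implies (1) for every $n$, with $c_2=1$. Indeed, $\log(2p)\le2\log p$ when $p\ge2$, and $\tilde\Sigma_n=\Sigma=1$ when $p=1$.

The proof in [3] expands the sine to all orders and treats the orders below and above $\log p$ separately. For the lower orders it uses a recursion for Hadamard powers, higher-order decoupling, iterated matrix moment inequalities and a sum over partitions. It takes eight lemmas. The theorem is restated in the survey [6, Theorem 4.1], and I know of no other proof. The separate result in [3] on dithered quantization is not considered here.

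### What is new

For the sine transform of Kendall's tau, Han and Liu [4] and Wegkamp and Zhao [12] expand the sine to first order and bound the remainder entrywise. See also Mitra and Zhang [7]. We borrow that strategy.

With a general mask, this strategy gives a remainder of order $\|M\|\varepsilon$, which looks weaker than the term $K\varepsilon$ required by (1). Our main observation is that **$\|M\|\le2K$ always holds** (Lemma 2). The entrywise estimate therefore proves the theorem at full strength, and the chaos analysis is unnecessary.

We use no lemma of [3] as a black box. The short variance computation for the linear term follows [3] and Chen, Gittens and Tropp [1], and is given in full.

Section 2 contains the entire proof of Theorem 1. Section 3 gives two optional extensions: a sharper bound under strong correlation, and a version for masks with entries of both signs.

## 2. Proof of Theorem 1

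### Standard tools

**Hoeffding's inequality** [5]. If $\xi$ is the average of $n$ independent random variables with values in $[-1,1]$, then $\mathbb P(|\xi-\mathbb E\xi|>s)\le2e^{-ns^2/2}$ for all $s>0$.

**Matrix Bernstein inequality** [10, Theorem 1.4]. Let $S_1,\dots,S_n$ be independent, mean-zero, symmetric $d\times d$ random matrices with $\|S_k\|\le b$ and $\|\sum_k\mathbb ES_k^2\|\le v$. Then, for $u>0$,
$$
\mathbb P\Big(\Big\|\sum_kS_k\Big\|>\sqrt{2vu}+\tfrac23bu\Big)\le2d\,e^{-u}. \tag{2}
$$
This follows from the usual tail bound $2d\exp\big(-\frac{s^2/2}{v+bs/3}\big)$, because $s=\sqrt{2vu}+\frac23bu$ satisfies $s^2\ge2u(v+bs/3)$.

We also use the elementary fact that
$$
|U_{ij}|\le V_{ij}\ \text{ for all }i,j\quad\Longrightarrow\quad\|U\|\le\|V\|, \tag{3}
$$
which holds because $|x^TUy|\le|x|^TV|y|$.

### The mask inequality

**Lemma 2.** $\ \|M\|\le\|M\odot A\|+\|M\odot\Sigma\|\le2K$.

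*Proof.* Since $M$ is symmetric, $\|M\|$ is the maximum of $|x^TMx|$ over unit vectors $x$. Since $M$ has nonnegative entries, replacing $x$ by $|x|$ shows that the maximum is attained at some $x$ with nonnegative entries. As $0\le A_{ij}\le1$, we have
$$
1=A_{ij}^2+\Sigma_{ij}^2\le A_{ij}+\Sigma_{ij}\,\mathbb E[X_iX_j].
$$
Multiply by $M_{ij}x_ix_j\ge0$ and sum over $i,j$:
$$
\|M\|\le x^T(M\odot A)x+\mathbb E\big[(x\odot X)^T(M\odot\Sigma)(x\odot X)\big]\le\|M\odot A\|+\|M\odot\Sigma\| .
$$
The last step uses $\mathbb E\|x\odot X\|_2^2=\sum_ix_i^2\Sigma_{ii}=1$. $\square$

The treatment of the second summand is the standard proof of Schur's bound for entrywise multiplication by a correlation matrix [8].

### The proof

**Step 1: linearization.** Put
$$
Z_k=Y^k(Y^k)^T-\Gamma,\qquad B=\frac{\pi}{2n}\sum_{k=1}^nZ_k .
$$
By the arcsine law, $\tilde\Sigma_n=\sin(\arcsin\Sigma+B)$. Since $|\sin''|\le1$, Taylor's theorem in each entry gives
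$$
\tilde\Sigma_n-\Sigma=A\odot B+R,\qquad |R_{ij}|\le\tfrac12B_{ij}^2 . \tag{4}
$$

**Step 2: the linear term.** Let $D_k=\operatorname{diag}(Y^k)$, so that $D_k^2=I$. For any fixed symmetric $C$,
$$
C\odot Z_k=D_kCD_k-\mathbb E[D_kCD_k].
$$
Hence
$$
\|C\odot Z_k\|\le2\|C\|,\qquad
\mathbb E(C\odot Z_k)^2=\mathbb E[D_kC^2D_k]-(C\odot\Gamma)^2=\sigma(C)^2 . \tag{5}
$$
Apply (2) to $S_k=\frac{\pi}{2n}M\odot A\odot Z_k$, with
$$
b=\frac\pi n\|M\odot A\|,\qquad v=\frac{\pi^2}{4n}\|\sigma(M\odot A)\|^2,\qquad u=n\varepsilon .
$$
Outside an event of probability at most $2pe^{-n\varepsilon}=e^{-t}$, we obtain
$$
\|M\odot A\odot B\|\le\frac\pi{\sqrt2}\|\sigma(M\odot A)\|\sqrt\varepsilon+\frac{2\pi}3\|M\odot A\|\,\varepsilon . \tag{6}
$$

**Step 3: the remainder.** Hoeffding's inequality with $s=2\sqrt\varepsilon$ gives
$$
\mathbb P(|B_{ij}|>\pi\sqrt\varepsilon)\le2e^{-2n\varepsilon}.
$$
Thus, outside an event of probability at most $2p^2e^{-2n\varepsilon}\le e^{-t}$, we have $|R_{ij}|\le\pi^2\varepsilon/2$ for all $i,j$. Then (3) and Lemma 2 give
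$$
\|M\odot R\|\le\frac{\pi^2}2\,\varepsilon\,\|M\|\le\pi^2K\varepsilon . \tag{7}
$$

By (4), adding (6) and (7) proves Theorem 1, since $2\pi/3+\pi^2<12$. $\blacksquare$

## 3. Two extensions

Neither result in this section is needed for Theorem 1.

### 3.1 A sharper bound under strong correlation

When the coordinates of $X$ are strongly correlated, $A$ is small, and the term $\|M\odot\Sigma\|\varepsilon$ can dominate (1). Using the scalar Bernstein inequality in Step 3 shows that $\|M\odot\Sigma\|$ need only enter at order $\varepsilon^2$. A variance-sensitive bound on a Taylor remainder also appears in [2], for a different, Toeplitz estimator.

**Proposition 3.** *In the setting of Theorem 1, with probability at least $1-2e^{-t}$,*
$$
\|M\odot(\tilde\Sigma_n-\Sigma)\|\le\frac\pi{\sqrt2}\|\sigma(M\odot A)\|\sqrt\varepsilon+22\,\|M\odot A\|\,\varepsilon+36K\varepsilon^2 .
$$

*Proof.* Concavity of the cosine on $[0,\pi/2]$ gives $A_{ij}=\cos(\frac\pi2|\Gamma_{ij}|)\ge1-|\Gamma_{ij}|$. Therefore
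$$
\mathbb E\big[(Z_k)_{ij}^2\big]=1-\Gamma_{ij}^2\le2A_{ij}.
$$
Apply (2) to each $B_{ij}$, with $d=1$, $b=\pi/n$, $v=\pi^2A_{ij}/(2n)$ and $u=2n\varepsilon$. Outside an event of probability at most $2p^2e^{-2n\varepsilon}\le e^{-t}$, all $i,j$ satisfy
$$
|R_{ij}|\le\frac12\Big(\pi\sqrt{2A_{ij}\varepsilon}+\frac{4\pi}3\varepsilon\Big)^2\le2\pi^2A_{ij}\,\varepsilon+\frac{16\pi^2}9\varepsilon^2 .
$$
By (3) and Lemma 2,
$$
\|M\odot R\|\le2\pi^2\|M\odot A\|\,\varepsilon+\frac{32\pi^2}9K\varepsilon^2 .
$$
Add (6), and use $2\pi/3+2\pi^2<22$ and $32\pi^2/9<36$. $\square$

For example, let $M$ be the all-ones matrix and suppose that $A_{ij}\le\varepsilon\le1$ for all $i,j$. Then $p/2\le K\le p$, and (5) gives $\|\sigma(A)\|\le\|A\|\le p\varepsilon$. The bound (1) is of order $p\varepsilon$, whereas Proposition 3 gives $O(p\varepsilon^{3/2})$.

### 3.2 Hadamard powers and signed masks

Step 3 uses the hypothesis, also made in [3], that the mask is nonnegative. For signed masks we instead bound the entrywise powers $B^{\odot\ell}$. The classical trace-moment method (see [9, §2.3]) does this directly.

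**Proposition 4.** *For every fixed real symmetric $p\times p$ matrix $C$, every integer $\ell\ge1$ and every even integer $q\ge2$,*
$$
\big(\mathbb E\|C\odot B^{\odot\ell}\|^q\big)^{1/q}\le p^{1/q}\,\pi^\ell\min\Big\{1,\frac{4\ell q}n\Big\}^{\ell/2}\|C\| .
$$

*Proof.* Put $m=\ell q$. Since $C\odot B^{\odot\ell}$ is symmetric and $q$ is even,
$$
\|C\odot B^{\odot\ell}\|^q\le\operatorname{tr}\big[(C\odot B^{\odot\ell})^q\big]
=\Big(\frac\pi{2n}\Big)^m\sum_{w}\operatorname{tr}\prod_{j=1}^q\big(C\odot Z_{w_{j,1}}\odot\cdots\odot Z_{w_{j,\ell}}\big).
$$
The sum runs over all words $w$ of length $m$ in the letters $1,\dots,n$, written as $q$ blocks of length $\ell$.

The first bound in (5) holds for every realization of $Z_k$ and all symmetric matrices simultaneously, so it can be iterated. Each trace in the sum therefore has absolute value at most $p\,2^m\|C\|^q$.

If a letter $k$ occurs exactly once in $w$, the corresponding trace is linear in $Z_k$. It then has mean zero by independence. Consequently,
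$$
\mathbb E\|C\odot B^{\odot\ell}\|^q\le p\,\pi^m\|C\|^q\,\rho,
$$
where $\rho$ is the probability that no letter occurs exactly once in a uniformly random word of length $m$.

In such a word, at least $m/2$ positions repeat an earlier letter. Conditionally on the preceding letters, a position is a repeat with probability at most $m/n$. A union bound over the sets of $m/2$ positions gives
$$
\rho\le\binom m{m/2}\Big(\frac mn\Big)^{m/2}\le\Big(\frac{4m}n\Big)^{m/2}.
$$
Combine this with $\rho\le1$ and take $q$-th roots. $\square$

We have $\ell^{\ell/2}\le\ell!$, and $p^{1/q}\le e$ when $q\ge\log p$. After rounding $q$ up to an even integer, Proposition 4 thus recovers the central technical estimate [3, Lemma 12], without its restrictions $\ell\le\log p$ and $q\le n/\log^2p$.

**Corollary 5.** *Theorem 1 holds for every fixed real symmetric $M$, with $12$ replaced by a larger absolute constant.*

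*Proof.* Steps 1 and 2 are unchanged. The Taylor series of the sine gives
$$
M\odot R=\sum_{\ell\ge2}\frac1{\ell!}\,C_\ell\odot B^{\odot\ell},\qquad C_\ell\in\{\pm M\odot A,\ \pm M\odot\Sigma\}.
$$
For $\ell\ge2$ and $x\ge0$ we have $\min\{1,x\}^{\ell/2}\le x$. Minkowski's inequality and Proposition 4 therefore give
$$
\big(\mathbb E\|M\odot R\|^q\big)^{1/q}\le p^{1/q}\,\frac{cKq}n,\qquad c=4\sum_{\ell\ge2}\frac{\pi^\ell}{(\ell-1)!}=4\pi(e^\pi-1).
$$
Let $q$ be the smallest even integer with $q\ge n\varepsilon$. Since $n\varepsilon\ge\log2>2/3$, we have $q\le3n\varepsilon$. By Markov's inequality, $\|M\odot R\|\le3ecK\varepsilon$ outside an event of probability at most $pe^{-q}\le e^{-t}$. Use this in place of (7). $\square$
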